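\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,array}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}
\renewcommand\theenumi{\textup{(\roman{enumi})}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\KKK}{\mathscr{K}}
\newcommand{\XXX}{\mathscr{X}}
\newcommand{\bil}[2]{\langle #1,\, #2\rangle}

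\begin{document}

\title[A terminal Fano threefold without fibrations]
{A terminal Fano threefold of Picard number eight without fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Fano threefold with terminal $\QQ$-factorial singularities and Picard number $8$ that has no morphism onto a curve or a surface. All its extremal rays are flipping. Thus Nikulin's bound $\rho\le 7$ fails if small extremal rays are allowed.
\end{abstract}

\maketitle

\section{Introduction}

Fano threefolds with terminal singularities form a bounded family \cite{KMMT}, but little is known about those of large Picard number. In the smooth case a large Picard number forces a fibration. By Mori and Mukai \cite{MM}, a smooth Fano threefold with $\rho\ge 6$ is the product of $\PP^1$ and a del Pezzo surface, so that $\rho\le 10$. Casagrande \cite{Cas} found an approach to such statements that does not use classification. Della Noce \cite{DN} extended it to $\QQ$-factorial Gorenstein varieties and proved the bound $\rho\le 10$ for threefolds of this kind with isolated canonical singularities.

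Without the Gorenstein condition, extremal rays can be small. Nikulin showed that, in the absence of such rays, a large Picard number still forces a fibration.

\begin{theorem}[\cite{Nik}]
\label{th:Nikulin}
Let $X$ be a Fano threefold with terminal $\QQ$-factorial singularities. Assume that $X$ has no small extremal rays and no contractions onto a curve or a surface. Then $\rho(X)\le 7$.
\end{theorem}

It is natural to ask whether the assumption on small rays is needed. As far as we know, this has remained open. We show that the assumption cannot be removed.

\begin{theorem}
\label{th:main}
There exists a Fano threefold $X$ with terminal $\QQ$-factorial singularities that has the following properties:
\begin{enumerate}
\item\label{main:1}
$\rho(X)=8$, $(-K_X)^3=15/2$, and the singular locus of $X$ consists of seven points of type $\frac12(1,1,1)$;
\item\label{main:2}
every nonzero nef class on $X$ is big, so $X$ has no morphism onto a curve or a surface;
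\item\label{main:3}
the Mori cone $\NE(X)$ has exactly $27$ extremal rays, and all of them are small.
\end{enumerate}
\end{theorem}

For comparison, the Picard numbers of toric Fano threefolds with terminal $\QQ$-factorial singularities go up to $7$ \cite{Kas}. We do not know of an earlier example of a terminal Fano threefold with $\rho\ge 8$, with or without fibrations, other than the products. We do not decide whether $\rho\le 10$ holds for all terminal Fano threefolds.

The variety $X$ is a deformation of an explicit birational model of the Burkhardt quartic
\[
V=\bigl\{y_0(y_0^3+y_1^3+y_2^3+y_3^3+y_4^3)+3y_1y_2y_3y_4=0\bigr\}\subset\PP^4 .
\]

\begin{theorem}
\label{th:X0}
There is a diagram
\[
V\overset{\tau}{\longleftarrow} Y\overset{\pi}{\longrightarrow} X_0,
\]
where $\tau$ is a projective small resolution, and $\pi$ contracts seven disjoint planes to points of type $\frac12(1,1,1)$ and one curve to a node. The variety $X_0$ is a terminal Fano threefold with $\rho(X_0)=8$ and $(-K_{X_0})^3=15/2$. It has the properties \ref{main:2} and~\ref{main:3} of Theorem~\textup{\ref{th:main}}.
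\end{theorem}

Contracting planes on a small resolution of a Gorenstein Fano threefold is a well-known way to produce Fano threefolds with points of index two, see \cite{Tak} and \cite[Theorem~1.2, case~$10^o$]{Pro}. On the quartic $V$ the class group has rank $16$, and seven planes that become disjoint on $Y$ can be chosen to pass through $44$ of the $45$ nodes. Their contraction therefore makes all but one of the flopping curves $K$-negative. The nef cone is then computed from the incidence geometry of the planes.

Known facts are collected in Sect.~\ref{sect:prelim}. The variety $X_0$ is described in Sect.~\ref{sect:descr}, and the necessary inequalities are established in Sect.~\ref{sect:num}. Theorems~\ref{th:X0} and~\ref{th:main} are proved in Sect.~\ref{sect:pfX0} and~\ref{sect:pfmain}.

\section{Preliminaries}
\label{sect:prelim}

\subsection{Notation}
The ground field is $\mathbb C$. A \emph{Fano threefold} is a normal projective threefold whose anticanonical divisor is $\QQ$-Cartier and ample. By $\N^1(X)$ we denote the real vector space of numerical classes of Cartier divisors, and $\rho(X)$ is its dimension. A \emph{node} is an ordinary double point. We use the cone, base point free, and vanishing theorems as in \cite{KM}. In particular, the Mori cone of a terminal Fano threefold is rational polyhedral, and every nef Cartier divisor on it is semiample.

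\subsection{The Burkhardt quartic}
\label{ss:Burkhardt}
Let $\Omega=\PP^3(\FF_3)$, and fix a symplectic form on $\FF_3^4$. The set $\Omega$ has $40$ points and $40$ isotropic lines. Each point lies on $4$ isotropic and $9$ non-isotropic lines. The non-isotropic lines form $45$ pairs $\{L,L^\perp\}$. The following facts are classical, see \cite[Ch.~5]{Hunt} and \cite{HW}.
\begin{enumerate}
\item
The quartic $V$ contains $40$ planes $P_x$, $x\in\Omega$. Its singular locus consists of $45$ nodes, indexed by the pairs $\{L,L^\perp\}$. The node $\{L,L^\perp\}$ lies on $P_x$ if and only if $x\in L\cup L^\perp$.
\item
For every isotropic line $\ell$, the divisor $\sum_{x\in\ell}P_x$ is a hyperplane section of $V$.
\item
For $x\neq y$, the intersection $P_x\cap P_y$ is a line if $x\perp y$, and is a node otherwise.
\item
The nine nodes on $P_x$ are the base points of a Hesse pencil of cubics. The twelve lines $P_x\cap P_y$ are the components of the four triangles in this pencil. Each of them contains three nodes.
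\end{enumerate}
We also use the equality $\rk\Cl(V)=16$ (see \cite{Kal}).

The next two lemmas are standard.

\begin{lemma}
\label{lem:Hesse}
Let $S$ be the blowup of the base points of the Hesse pencil. Then $\NE(S)$ is generated by the nine exceptional curves and the proper transforms of the twelve lines.
\end{lemma}

\begin{proof}
The linear system $|-K_S|$ defines an elliptic fibration with four fibers of type $\mathrm I_3$. By the Zariski decomposition and the Hodge index theorem, the $K_S$-trivial face of $\NE(S)$ is generated by components of fibers. The other extremal rays are generated by $(-1)$-curves, that is, by sections. One section and the components of fibers generate a sublattice of rank $10$ and discriminant $\pm 3^4$ in the unimodular lattice $\Pic(S)$. Hence there are exactly nine sections.
\end{proof}

\begin{lemma}[{cf.\ \cite[\S\S~1--2]{Mori}}]
\label{lem:length}
Let $X$ be a terminal Fano threefold and let $\varphi\colon X\to Z$ be a birational contraction whose fibers have dimension at most $1$. Then $-K_X\cdot C\le 1$ for every contracted irreducible curve $C$.
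\end{lemma}

\begin{proof}
We have $R^1\varphi_*\OOO_X=R^1\varphi_*\omega_X=0$, and $R^2\varphi_*$ vanishes on coherent sheaves. So the quotient sheaves $\OOO_C$ and $\mathscr L=(\omega_X\otimes\OOO_C)/\mathrm{torsion}$ have no $H^1$. Thus $C\simeq\PP^1$ and $\deg\mathscr L\ge -1$. If $mK_X$ is Cartier, there is a nonzero map $\mathscr L^{\otimes m}\to\OOO_C(mK_X)$. Hence $K_X\cdot C\ge -1$.
\end{proof}

Finally, we need a special case of Sano's theorem on $\QQ$-smoothings of Fano threefolds with ordinary terminal singularities.

\begin{theorem}[\cite{Sano}]
\label{th:Sano}
Let $X_0$ be a Fano threefold whose singular points are nodes and terminal cyclic quotient singularities. Then there is a deformation of $X_0$ over a disc whose other fibers have only quotient singularities.
\end{theorem}

\section{Description of the variety from Theorem~\ref{th:X0}}
\label{sect:descr}

\subsection{Seven points}
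Choose coordinates in which the symplectic form is
\[
z_1z_2'-z_2z_1'+z_3z_1'-z_1z_3'+z_4z_2'-z_2z_4'.
\]
From now on the indices $i,j,k$ run through $\FF_3$. The points of $\Omega$ are
\begin{gather*}
q_{ij}=(1{:}0{:}i{:}j),\quad r_{ij}=(0{:}1{:}i{:}j),\quad
s_{ij}=(1{:}1{:}i{:}j),\quad t_{ij}=(1{:}{-1}{:}i{:}j),
\\
o_1=(0{:}0{:}1{:}0),\qquad o_2=(0{:}0{:}0{:}1),\qquad o_\pm=(0{:}0{:}1{:}{\pm1}).
\end{gather*}
When we list the points of a line, $i$ and $j$ are fixed and $k$ takes all three values. There are $13$ isotropic lines of the form
\[
\{o_1,o_2,o_+,o_-\},\quad \{o_2,q_{ik}\},\quad \{o_1,r_{kj}\},\quad
\{o_-,s_{i+k,-k}\},\quad \{o_+,t_{i+k,k}\}.
\]
The other $27$ are
\[
\{q_{ij},\ r_{j+1,l},\ s_{i+j+1,j+l},\ t_{i-j-1,j-l}\},\qquad i,j,l\in\FF_3 .
\]
Put
\[
A=\{q_{00},\,q_{10},\,q_{20},\ r_{00},\,r_{01},\,r_{02},\ o_+\}.
\]
No two distinct points of $A$ are orthogonal. Such sets are known in finite geometry as partial ovoids, cf.\ \cite{Tal}.

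In particular, at most one line of a pair $\{L,L^\perp\}$ meets $A$. The non-isotropic lines meeting $A$ are listed in Table~\ref{table}, whose last column is explained in~\ref{ss:X0div}. The list is complete, because it accounts for $27+2\cdot15+3\cdot2=7\cdot 9$ incidences. It contains $44$ lines. So there is exactly one node $p_0\in V$ that lies on none of the planes $P_x$, $x\in A$. It corresponds to the pair
\[
L_0=\{o_1,q_{k1}\},\qquad L_0^\perp=\{o_2,r_{2k}\}.
\]
For a node $p\ne p_0$, let $L_p$ be the line of the corresponding pair that meets $A$. Put $L_{p_0}=L_0$.

\begin{table}[ht]
\caption{Non-isotropic lines meeting $A$}
\label{table}
\renewcommand{\arraystretch}{1.3}
\small
\begin{tabular}{c|l|c|c|l}
\hline
 & $L_p$ & number & $|L_p\cap A|$ & $D\cdot C_p$\\
\hline
$1^o$ & $o_-,\ q_{i+k,-k}$ & $3$ & $1$ & $\mu+a_i$\\
$2^o$ & $o_-,\ r_{k,j-k}$ & $3$ & $1$ & $\mu+b_j$\\
$3^o$ & $o_+,\ s_{i+k+1,k}$ & $3$ & $1$ & $\lambda-c_i$\\
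$4^o$ & $q_{i1},\ r_{0j},\ s_{i,j+1},\ t_{i,1-j}$ & $9$ & $1$ &
$\frac13(\theta-2\alpha_i+\beta_j+\gamma_{i-j})$\\
$5^o$ & $q_{i0},\ r_{2j},\ s_{i-1,j},\ t_{i+1,-j}$ & $9$ & $1$ &
$\frac13(\theta+\alpha_i-2\beta_j+\gamma_{i-j})$\\
\hline
$6^o$ & $o_+,\ q_{i+k,k}$ & $3$ & $2$ & $\mu+\lambda-a_i$\\
$7^o$ & $o_+,\ r_{k,j+k}$ & $3$ & $2$ & $\mu+\lambda-b_j$\\
$8^o$ & $q_{i0},\ r_{0j},\ s_{ij},\ t_{i,-j}$ & $9$ & $2$ &
$\frac13(2\theta-\alpha_i-\beta_j-\gamma_{i-j})$\\
$9^o$ & $o_1,\ q_{k0}$ \ or \ $o_2,\ r_{0k}$ & $2$ & $3$ & $\theta$\\
\hline
\end{tabular}
\end{table}

\subsection{Construction}
\label{ss:constr}
The planes through a node $p$ give lines on the projectivized tangent cone of $V$ at $p$, which is a smooth quadric. By~\ref{ss:Burkhardt}, the planes indexed by $L_p$ give lines of one ruling, and those indexed by $L_p^\perp$ give lines of the other. At each node choose the small resolution that does not change the planes indexed by $L_p$. We obtain a small resolution $\tau\colon Y\to V$. Denote its exceptional curves by $C_p$, and keep the notation $P_x$ for the proper transforms of the planes. Then
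\begin{equation}
\label{eq:PC}
P_x\cdot C_p=
\begin{cases}
\phantom{-}1& \text{if $x\in L_p$,}\\
-1& \text{if $x\in L_p^\perp$,}\\
\phantom{-}0& \text{otherwise.}
\end{cases}
\end{equation}
The surface $P_x\subset Y$ is the blowup of a plane at the nodes $p$ such that $x\in L_p^\perp$. Put
\[
H=-K_Y=\tau^*\OOO_V(1),\qquad \Pi=\sum_{x\in A}P_x .
\]
The divisor $2\Pi+P_{o_1}$ is positive on all the curves $C_p$, so $Y$ is projective.

For $x\in A$ we have $P_x\simeq\PP^2$, and the normal bundle of $P_x$ is $\OOO(-2)$ by adjunction. On $V$ two of these planes meet only at a node $p$. On $Y$ they meet $C_p$ at different points, so they are disjoint.

The divisor $H+\frac12\Pi$ is numerically trivial on $\Pi$ and on $C_{p_0}$, and is positive on every other irreducible curve. Since $-K_Y$ is nef and big, this divisor is semiample. It defines a birational contraction $\pi\colon Y\to X_0$ with exceptional locus $\Pi\sqcup C_{p_0}$. The components of $\Pi$ go to points of type $\frac12(1,1,1)$, and $C_{p_0}$ goes to a node. Moreover,
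\begin{equation}
\label{eq:K}
\pi^*(-K_{X_0})=H+\tfrac12\Pi .
\end{equation}
Thus $X_0$ is a terminal Fano threefold, and
\[
(-K_{X_0})^3=H\cdot\bigl(H+\tfrac12\Pi\bigr)^2=4+7-\tfrac72=\tfrac{15}2 .
\]

\subsection{Divisors on $Y$}
We use the bilinear form $\bil{D}{D'}=-K_Y\cdot D\cdot D'$ on $\N^1(Y)$, as in \cite[\S~5.2]{Pro}. The planes cut out lines on a general hyperplane section of $V$, which is a smooth quartic surface. Hence $\bil{P_x}{H}=1$ and $\bil{P_x}{P_x}=-2$. For $x\ne y$, the number $\bil{P_x}{P_y}$ is $1$ if $x\perp y$, and is $0$ otherwise.

Let $F$ be the space of functions $f\colon\Omega\to\RR$ that have the same sum $\sigma=\sigma(f)$ over all isotropic lines. Let $F_A\subset F$ consist of the functions vanishing on $A$. For $D\in\N^1(Y)$ the function $f_D(x)=\bil{D}{P_x}$ belongs to $F$.

Take real numbers $\sigma,u,v$ and three vectors $a,b,c\in\RR^{\FF_3}$, each with zero sum of coordinates. Put
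\[
\theta=\tfrac12(u+v),\quad \alpha_i=a_{i-1}-a_{i+1},\quad
\beta_j=b_{j+1}-b_{j-1},\quad \gamma_k=c_{k-1}-c_{k+1}.
\]
The vectors $\alpha,\beta,\gamma$ also have zero sums, and
\begin{equation}
\label{eq:ab}
3a_i=\alpha_{i+1}-\alpha_{i-1},\qquad 3b_j=\beta_{j-1}-\beta_{j+1},\qquad
3c_k=\gamma_{k+1}-\gamma_{k-1}.
\end{equation}
Define a function $f$ by $f|_A=0$ and
\begin{equation}
\label{eq:f}
\begin{gathered}
f(q_{i1})=u+\alpha_i,\qquad f(q_{i2})=2\theta-\alpha_i,\\
f(r_{2j})=v+\beta_j,\qquad f(r_{1j})=2\theta-\beta_j,\\
f(s_{ij})=\tfrac23\sigma-2\theta+a_{i-1}+b_{j+1}+c_{i-j-1},\\
f(t_{ij})=\tfrac13\sigma-a_{i+1}-b_{-j-1}-c_{i+j+1},\\
f(o_1)=\sigma-2\theta-v,\quad f(o_2)=\sigma-2\theta-u,\quad f(o_-)=6\theta-\sigma .
\end{gathered}
\end{equation}

\begin{lemma}
\label{lem:N1}
The map $D\mapsto f_D$ is an isomorphism $\N^1(Y)\to F$. Its inverse is
\begin{equation}
\label{eq:inverse}
f\longmapsto \frac16\Bigl(4\sigma(f)H-\sum_{x\in\Omega}f(x)P_x\Bigr).
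\end{equation}
The formulas \eqref{eq:f} parametrize $F_A$ bijectively, so $\dim F_A=9$.
\end{lemma}

\begin{proof}
For $f\in F$, the sum of $f$ over the twelve points $x\neq y$ orthogonal to $y$ is $4\sigma-4f(y)$. It follows that \eqref{eq:inverse} is a right inverse of $D\mapsto f_D$. Hence $\dim F\le\rho(Y)\le 16$.

Summing \eqref{eq:f} over the isotropic lines listed above, we always get $\sigma$. The function \eqref{eq:f} determines its parameters, so $\dim F_A\ge 9$. The restrictions to $A$ of the seven functions $f_{P_x}$, $x\in A$, are linearly independent. Therefore $\dim F=\dim F_A+7\ge16$, and all these inequalities are equalities.
\end{proof}

We identify $\N^1(Y)$ with $F$. By \eqref{eq:inverse},
\begin{equation}
\label{eq:form}
6\bil{f}{f'}=4\sigma\sigma'-\sum_{x\in\Omega}f(x)f'(x).
\end{equation}
Here and below a prime marks the parameters of $f'$. For a curve $\Gamma\subset Y$ put $f_\Gamma(x)=P_x\cdot\Gamma$. Then $f_\Gamma\in F$, and \eqref{eq:inverse} gives
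\begin{equation}
\label{eq:curve}
\sigma(f_\Gamma)=H\cdot\Gamma,\qquad D\cdot\Gamma=\bil{f_D}{f_\Gamma}.
\end{equation}

\subsection{Divisors on $X_0$}
\label{ss:X0div}
Write $f(M)$ for the sum of $f\in F$ over a subset $M\subset\Omega$. Clearly, $f(\Omega)=10\sigma$. Let $L$ be a non-isotropic line. The $16$ lines joining $L$ to $L^\perp$ are isotropic. They cover each point of $L\cup L^\perp$ four times and every other point once. Hence $f(L)+f(L^\perp)=2\sigma$. Together with \eqref{eq:PC} and \eqref{eq:inverse}, this gives
\begin{equation}
\label{eq:DC}
D\cdot C_p=\tfrac13\bigl(\sigma-f_D(L_p)\bigr).
\end{equation}

By the relative base point free theorem, $\pi^*\N^1(X_0)$ consists of the classes that are numerically trivial on $\Pi$ and on $C_{p_0}$. The first condition means that $f_D\in F_A$. Since $f(L_0)=\sigma+2u-2v$ for $f\in F_A$, the second one means that $u=v$. Thus
\[
\N^1(X_0)=\{f\in F_A\mid u=v=\theta\},\qquad \rho(X_0)=8 .
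\]
On this space we replace $\sigma$ and $\theta$ by the coordinates $\mu$ and $\lambda$ defined by
\[
\sigma=6\mu+9\lambda,\qquad \theta=\mu+2\lambda .
\]
Substituting \eqref{eq:f} into \eqref{eq:DC} and using \eqref{eq:ab}, we obtain the last column of Table~\ref{table}. For example, $-K_{X_0}$ has coordinates $\mu=\lambda=\frac12$ and $a=b=c=0$.

Let $a\cdot a'$ denote the standard scalar product. Note that $\alpha\cdot\alpha'=3\,a\cdot a'$ and $\beta\cdot\beta'=3\,b\cdot b'$. For $f\in\N^1(X_0)$ and $f'\in F_A$, the formulas \eqref{eq:f} give
\begin{multline*}
\sum_{x\in\Omega} f(x)f'(x)=8\sigma\sigma'-24(\sigma\theta'+\sigma'\theta)+120\,\theta\theta'\\
+12\,a\cdot a'+12\,b\cdot b'+6\,c\cdot c'.
\end{multline*}
So \eqref{eq:form} takes the form
\begin{equation}
\label{eq:pairing}
\bil{f}{f'}=2\lambda\sigma'+4(\mu-\lambda)\theta'-2\,a\cdot a'-2\,b\cdot b'-c\cdot c' .
\end{equation}

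\section{Numerical estimates}
\label{sect:num}

Let $\KKK\subset\N^1(X_0)$ be the cone on which the $27$ linear forms $1^o$--$5^o$ of Table~\ref{table} are nonnegative. It contains $\Nef(X_0)$. Put
\[
g_{ij}=\theta-2\alpha_i+\beta_j+\gamma_{i-j},\qquad
h_{ij}=\theta+\alpha_i-2\beta_j+\gamma_{i-j},
\]
\[
w_{ij}=2\theta-\alpha_i-\beta_j-\gamma_{i-j}.
\]

\begin{lemma}
\label{lem:facets}
The cone $\KKK$ has exactly $27$ facets.
\end{lemma}

\begin{proof}
All $27$ forms are positive at $-K_{X_0}$. So it suffices to find, for each form, a point where it is negative and the other $26$ are positive. Shifting the indices, we may assume that $i=j=0$.

For $1^o$ take $\mu=1$, $a=(-2,1,1)$, $b=c=0$, and $\lambda\gg0$. The case $2^o$ is similar. For $3^o$ take $\lambda=1$, $c=(2,-1,-1)$, $a=b=0$, and $\mu\gg0$. For $4^o$ take $\mu=\lambda=5$, $\alpha=(4,-2,-2)$, and $\beta=\gamma=-\alpha$. For $5^o$ interchange $\alpha$ and $\beta$.
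\end{proof}

\begin{lemma}
\label{lem:ineq}
Let $0\neq f\in\KKK$. Then $\mu,\lambda\ge0$ and $\mu+\lambda>0$. The forms $6^o$--$9^o$ are positive at $f$, and $\bil{f}{f}>0$.
\end{lemma}

\begin{proof}
Averaging $1^o$ and $3^o$, we get $\mu,\lambda\ge0$. If $\mu=0$, then $a=b=0$. If $\lambda=0$, then $c=0$. Hence $\mu+\lambda>0$ and $\theta>0$.

Averaging $g_{ij}$ over $j$ and $h_{ij}$ over $i$, we get $\alpha_i,\beta_j\le\theta/2$. By \eqref{eq:ab} we have $3a_i=2\alpha_{i+1}+\alpha_i$ and $3b_j=2\beta_{j-1}+\beta_j$. Therefore
\[
a_i,\ b_j\le\tfrac12\theta=\tfrac12\mu+\lambda .
\]
So $6^o$ and $7^o$ are positive if $\mu>0$. If $\mu=0$, they are equal to $\lambda>0$.

Next, the three numbers
\begin{align*}
h_{i+1,j}+h_{i-1,j}&=2\theta-\alpha_i-4\beta_j-\gamma_{i-j},\\
g_{i,j+1}+g_{i,j-1}&=2\theta-4\alpha_i-\beta_j-\gamma_{i-j},\\
g_{i+1,j}+g_{i-1,j}&=2\theta+2\alpha_i+2\beta_j-\gamma_{i-j}
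\end{align*}
are nonnegative, and their sum is $3w_{ij}$. If $w_{ij}=0$, they all vanish, and so $\alpha_i=\beta_j=0$ and $\gamma_{i-j}=2\theta$. But $-2\lambda\le c_k\le\lambda$ for all $k$, which gives $\gamma_{i-j}\le3\lambda<2\theta$. Thus $8^o$ is positive.

Finally, by \eqref{eq:pairing},
\[
\bil{f}{f}=4\mu^2+16\mu\lambda+10\lambda^2-2|a|^2-2|b|^2-|c|^2 .
\]
A vector in $\RR^3$ with zero sum and with coordinates at most $m$ has squared length at most $6m^2$. Hence $|c|^2\le6\lambda^2$ and $|a|^2=\frac13|\alpha|^2\le\frac12\theta^2$. Also
\[
|a|^2=\sum a_i(\mu+a_i)\le\tfrac32\mu\theta .
\]
The same two bounds hold for $|b|^2$. We obtain
\[
\bil{f}{f}\ge 2\mu^2+8\mu\lambda-4\lambda^2
\quad\text{and}\quad
\bil{f}{f}\ge -2\mu^2+4\mu\lambda+4\lambda^2 .
\]
The first bound is positive for $\mu\ge\lambda$, and the second one for $\mu\le\lambda$.
\end{proof}

The following lemma will be applied to the classes of lines and conics.

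\begin{lemma}
\label{lem:conics}
Let $f'\in F_A$ be a function with nonnegative integer values such that $\sigma'\in\{1,2\}$. Then $\sigma'=2$, and $\bil{f}{f'}>0$ for all $0\neq f\in\KKK$.
\end{lemma}

\begin{proof}
We have $f'(o_1)+f'(o_2)+f'(o_-)=\sigma'$. If $f'(o_1)=\sigma'$, then $f'$ vanishes at all the points $r_{ij}$. So $\theta'=0$ and $f'(o_-)<0$, which is impossible. In the same way, $f'(o_2)\ne\sigma'$. If $f'(o_-)=\sigma'$, then $f'$ vanishes at all the points $s_{ij}$. So $a'=b'=c'=0$ and $f'(t_{ij})=\sigma'/3\notin\ZZ$, which is also impossible. Therefore $\sigma'=2$, and the values of $f'$ at $o_1,o_2,o_-$ are $1,1,0$ in some order.

\smallskip
\emph{Case $f'(o_-)=1$.}
Then $\theta'=\frac12$ and $\{u',v'\}=\{0,1\}$. Since $f'(q_{i1})\ge0$ and $f'(r_{2j})\ge0$, one of the vectors $a'$, $b'$ is zero. Each point $s_{ij}$ is orthogonal to $o_-$, so the numbers
\[
f'(s_{ij})=\tfrac13+a'_{i-1}+b'_{j+1}+c'_{i-j-1}
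\]
belong to $\{0,1\}$. Any two of the three indices on the right vary independently. A sum of two nonconstant functions of independent variables takes at least three values. Hence exactly one of $a',b',c'$ is nonzero, and its coordinates are $\frac23,-\frac13,-\frac13$ in some order. By \eqref{eq:pairing}, for some $k$ the number $\bil{f}{f'}$ is equal to
\[
2(\mu+\lambda-a_k),\qquad 2(\mu+\lambda-b_k),\qquad\text{or}\qquad 2\mu+2\lambda-c_k .
\]
All these numbers are positive by Lemma~\ref{lem:ineq} and the inequality $c_k\le\lambda$.

\smallskip
\emph{Case $f'(o_-)=0$.}
Then $\theta'=u'=v'=\frac13$. So there are unique indices $i$ and $j$ such that $f'(q_{i1})=f'(r_{2j})=1$, and $f'$ vanishes at the other points $q_{k1}$ and $r_{2k}$. By \eqref{eq:ab},
\[
(a'_{i-1},a'_i,a'_{i+1})=(\tfrac13,0,-\tfrac13),\qquad
(b'_{j-1},b'_j,b'_{j+1})=(-\tfrac13,0,\tfrac13).
\]
Put $m=i-j$. We have
\begin{align*}
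f'(s_{i-1,j+1})&=c'_m, & f'(s_{i+1,j-1})&=\tfrac23+c'_{m+1},\\
f'(t_{i+1,1-j})&=-c'_m, & f'(t_{i+1,-j-1})&=\tfrac13-c'_{m+1}.
\end{align*}
Hence $c'_m=0$ and $c'_{m+1}=-c'_{m-1}=\kappa/3$, where $-2\le\kappa\le1$. Now \eqref{eq:pairing} gives
\[
3\bil{f}{f'}=4\theta-2\alpha_i-2\beta_j+\kappa\gamma_m .
\]
The right hand side is an affine function of $\kappa$. It equals $2w_{ij}$ for $\kappa=-2$, and $w_{ij}+g_{ij}+h_{ij}$ for $\kappa=1$. Both values are positive by Lemma~\ref{lem:ineq}.
\end{proof}

\section{Proof of Theorem~\ref{th:X0}}
\label{sect:pfX0}

The singularities, the degree, and the Picard number of $X_0$ were found in~\ref{ss:constr} and~\ref{ss:X0div}. It remains to study the contractions of $X_0$.

\begin{lemma}
\label{lem:big}
Every nonzero nef class on $X_0$ is big.
\end{lemma}

\begin{proof}
The nef cone is rational polyhedral, so it is enough to consider a nef Cartier divisor $D\not\equiv0$. Let $X_0\to Z$ be the contraction defined by $D$. We have $D\in\KKK$. By Lemma~\ref{lem:ineq}, $H\cdot(\pi^*D)^2>0$, so $\dim Z\ge2$.

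Suppose that $\dim Z=2$. A general fiber is a smooth rational curve of anticanonical degree $2$ in the smooth locus of $X_0$. Its proper transform $\Gamma\subset Y$ is disjoint from $\Pi$ and lies in none of the surfaces $P_x$. Thus $f_\Gamma\in F_A$ has nonnegative integer values, and $\sigma(f_\Gamma)=2$. By \eqref{eq:curve} and Lemma~\ref{lem:conics} we get $\pi^*D\cdot\Gamma>0$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:planes}
Let $D\in\KKK$, regarded as a class on $Y$. Then $D|_{P_x}$ is nef for every $x\in\Omega$.
\end{lemma}

\begin{proof}
Put $d_p=D\cdot C_p$. By Lemma~\ref{lem:ineq} all these numbers are nonnegative, and $d_{p_0}=0$.

Let $z\notin A$ be orthogonal to a point $y\in A$. All three nodes $p,p',p''$ on the common line of the two corresponding planes are blown up on $P_z$. The proper transform of this line lies in $\Pi$, so $D$ has degree $0$ on it. Since $f_D(z)$ is the degree of $D$ on a general line of $P_z$, we get
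\begin{equation}
\label{eq:three}
f_D(z)=d_p+d_{p'}+d_{p''}.
\end{equation}
Every $z\notin A$ is orthogonal to some point of $A$. Indeed, otherwise $z\in L_p$ for each of the at least eight nodes $p\ne p_0$ on its plane, whereas at most seven lines join $z$ to $A$. Further, if $p\neq p_0$ is blown up on $P_z$, then \eqref{eq:three} applies with $y\in L_p\cap A$. Therefore
\begin{equation}
\label{eq:one}
f_D(z)\ge0,\qquad f_D(z)\ge d_p\quad\text{for every node $p$ blown up on $P_z$.}
\end{equation}

For $x\in A$ the class $D|_{P_x}$ is zero. Let $x\notin A$. The surface $P_x$ is dominated by the surface $S$ from Lemma~\ref{lem:Hesse}. So it suffices to show that $D\cdot\Lambda\ge0$, where $\Lambda\subset Y$ is the proper transform of the common line of the planes indexed by $x$ and by a point $y\perp x$, $y\neq x$. This is clear if $y\in A$. Let $y\notin A$. Each of the three nodes on the line is blown up on exactly one of the surfaces $P_x$, $P_y$. So on one of these surfaces, say $P_z$, at most one of the three nodes is blown up. Computing on $P_z$, we see that $D\cdot\Lambda$ equals $f_D(z)$ or $f_D(z)-d_p$. It is nonnegative by \eqref{eq:one}.
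\end{proof}

\begin{proposition}
\label{prop:nef}
We have $\Nef(X_0)=\KKK$.
\end{proposition}

\begin{proof}
Let $D\in\KKK$ and let $R$ be an extremal ray of $\NE(X_0)$. We have to show that $D\cdot R\ge0$. By Lemma~\ref{lem:big} the contraction of $R$ is birational.

Assume that it contracts a surface to a point, and let $E\subset Y$ be the proper transform of this surface. The ray $R$ is generated by $\pi_*(H\cdot E)$. If $E$ is one of the surfaces $P_x$, we apply Lemma~\ref{lem:planes}. Otherwise $H\cdot E\equiv\sum_{x\in\ell}P_x\cdot E$ for an isotropic line $\ell$. This is an effective cycle supported on the surfaces $P_x$, and Lemma~\ref{lem:planes} applies again.

Assume now that all fibers have dimension at most $1$. Let $\Gamma\subset Y$ be the proper transform of a contracted irreducible curve. By Lemma~\ref{lem:length} and \eqref{eq:K},
\[
H\cdot\Gamma+\tfrac12\Pi\cdot\Gamma\le1 .
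\]
Suppose that $\Gamma$ lies in none of the surfaces $P_x$. Then it is not one of the curves $C_p$, so $H\cdot\Gamma=1$ and $\Pi\cdot\Gamma=0$. Thus $f_\Gamma\in F_A$ has nonnegative integer values and $\sigma(f_\Gamma)=1$. This contradicts Lemma~\ref{lem:conics}. Hence $\Gamma\subset P_x$ for some $x$, and $D\cdot R\ge0$ by Lemma~\ref{lem:planes}.
\end{proof}

\subsection{End of the proof}
\label{ss:small}
By Proposition~\ref{prop:nef} and Lemma~\ref{lem:facets}, the cone $\NE(X_0)$ has exactly $27$ extremal rays. They are generated by the curves $\pi(C_p)$ with $|L_p\cap A|=1$. Fix such a node $p$.

The line $L_p^\perp$ meets each of the lines $L_0$, $L_0^\perp$ in at most one point. So it contains at least two points $x\notin L_0\cup L_0^\perp$. For such $x$ the divisor $\pi(P_x)$ avoids the node of $X_0$, and therefore it is $\QQ$-Cartier. We have
\[
\pi^*\pi(P_x)=P_x+\frac12\sum_{y\in A,\ y\perp x}P_y .
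\]
By \eqref{eq:PC} the degree of this divisor on $C_p$ is $-1+\frac12<0$. So two distinct prime divisors are negative on the ray generated by $\pi(C_p)$. All curves of this ray lie in their intersection, that is, the ray is small. Together with Lemma~\ref{lem:big}, this proves Theorem~\ref{th:X0}. \qed

\section{Proof of Theorem~\ref{th:main}}
\label{sect:pfmain}

Let $\XXX\to\Delta$ be a deformation of $X_0$ given by Theorem~\ref{th:Sano}. We shrink the disc $\Delta$ when necessary, and show that the fibers $X_t$, $t\ne0$, have the required properties.

Singularities of type $\frac12(1,1,1)$ are rigid \cite{Sch}, so the family is locally trivial at these seven points. A node is not a quotient singularity, so the node of $X_0$ is smoothed. In particular, $2K_{\XXX}$ is Cartier. Thus $X_t$ is a Fano threefold of degree $15/2$ whose singular locus consists of seven points of type $\frac12(1,1,1)$. It is terminal and $\QQ$-factorial.

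\begin{lemma}
\label{lem:Pic}
The restriction maps from $\Pic(\XXX)$ to $\Pic(X_0)$ and $\Pic(X_t)$ are isomorphisms. In particular, $\rho(X_t)=8$.
\end{lemma}

\begin{proof}
The structure sheaves of the fibers have no higher cohomology, and so the same is true for $\OOO_{\XXX}$. Hence all three Picard groups coincide with the corresponding groups $H^2(\,\cdot\,,\ZZ)$. The space $\XXX$ retracts onto $X_0$. Up to homotopy, $X_0$ is obtained from $X_t$ by attaching a four-dimensional cell along the vanishing sphere of the node. This does not change $H^2$.
\end{proof}

We obtain an identification $\N^1(X_t)=\N^1(X_0)$ that preserves the intersection numbers of divisors.

Blow up the seven sections of $\XXX\to\Delta$ formed by the quotient singularities. The central fiber of the new family is obtained from $Y$ by contracting $C_{p_0}$, and the family is smooth away from the resulting node. Let $M\subset Y\setminus C_{p_0}$ be a compact submanifold whose normal bundle has no $H^1$. By Kodaira's stability theorem \cite{Kod}, $M$ deforms to the nearby fibers. This applies to the following submanifolds:
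\begin{itemize}
\item
the curves $C_p$, $p\ne p_0$, whose normal bundle is $\OOO(-1)^{\oplus2}$;
\item
the surfaces $P_x$, $x\notin L_0\cup L_0^\perp$, whose normal bundle is $\OOO(K_{P_x}+H|_{P_x})$ with $H|_{P_x}$ nef and big.
\end{itemize}

\begin{lemma}
\label{lem:neft}
We have $\Nef(X_t)=\KKK$.
\end{lemma}

\begin{proof}
The deformations of the curves $C_p$ give curves on $X_t$ with the same intersection numbers. Hence $\Nef(X_t)\subset\KKK$. By Proposition~\ref{prop:nef}, the cone $\KKK$ is generated by finitely many base point free line bundles on $X_0$. They have no higher cohomology, so their sections extend to $\XXX$. Therefore they remain base point free on $X_t$, and $\KKK\subset\Nef(X_t)$.
\end{proof}

By Lemma~\ref{lem:big} and Proposition~\ref{prop:nef}, every nonzero class $D\in\KKK$ satisfies $D^3>0$. With Lemma~\ref{lem:neft} this gives the assertion~\ref{main:2}. By Lemma~\ref{lem:facets}, the cone $\NE(X_t)$ has exactly $27$ extremal rays. For each ray, the two surfaces $P_x$ found in~\ref{ss:small} deform and give two distinct prime divisors on $X_t$ that are negative on it. So all the rays are small, which is the assertion~\ref{main:3}. The assertion~\ref{main:1} was proved above. Theorem~\ref{th:main} follows with $X=X_t$. \qed

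\begin{thebibliography}{KMMT00}

\bibitem[Cas12]{Cas}
C.~Casagrande.
On the Picard number of divisors in Fano manifolds.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 45:363--403, 2012.

\bibitem[DN14]{DN}
G.~Della Noce.
On the Picard number of singular Fano varieties.
\emph{Int. Math. Res. Not.}, 2014(4):955--990. arXiv:1202.1154.

\bibitem[Hun96]{Hunt}
B.~Hunt.
\emph{The geometry of some special arithmetic quotients}.
Lecture Notes in Math. 1637. Springer, 1996.

\bibitem[HW01]{HW}
J.~W. Hoffman and S.~H. Weintraub.
The Siegel modular variety of degree two and level three.
\emph{Trans. Amer. Math. Soc.}, 353:3267--3305, 2001.

\bibitem[Kal11]{Kal}
A.-S. Kaloghiros.
The defect of Fano 3-folds.
\emph{J. Algebraic Geom.}, 20:127--149, 2011. arXiv:0711.2186.

\bibitem[Kas06]{Kas}
A.~M. Kasprzyk.
Toric Fano three-folds with terminal singularities.
\emph{Tohoku Math. J. (2)}, 58:101--121, 2006.

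\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori.
\emph{Birational geometry of algebraic varieties}.
Cambridge University Press, 1998.

\bibitem[KMMT00]{KMMT}
J.~Koll\'ar, Y.~Miyaoka, S.~Mori, and H.~Takagi.
Boundedness of canonical $\QQ$-Fano 3-folds.
\emph{Proc. Japan Acad. Ser. A}, 76:73--77, 2000.

\bibitem[Kod63]{Kod}
K.~Kodaira.
On stability of compact submanifolds of complex manifolds.
\emph{Amer. J. Math.}, 85:79--94, 1963.

\bibitem[MM81]{MM}
S.~Mori and S.~Mukai.
Classification of Fano 3-folds with $B_2\ge2$.
\emph{Manuscripta Math.}, 36:147--162, 1981/82. Erratum: 110:407, 2003.

\bibitem[Mor88]{Mori}
S.~Mori.
Flip theorem and the existence of minimal models for 3-folds.
\emph{J. Amer. Math. Soc.}, 1:117--253, 1988.

\bibitem[Nik94]{Nik}
V.~V. Nikulin.
On the Picard number of Fano 3-folds with terminal singularities.
\emph{J. Math. Kyoto Univ.}, 34:495--529, 1994. arXiv:alg-geom/9311007.

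\bibitem[Pro21]{Pro}
Yu.~Prokhorov.
Rationality of Fano threefolds with terminal Gorenstein singularities,~II.
arXiv preprint, 2021.

\bibitem[San16]{Sano}
T.~Sano.
On deformations of $\QQ$-Fano 3-folds.
\emph{J. Algebraic Geom.}, 25:141--176, 2016.

\bibitem[Sch71]{Sch}
M.~Schlessinger.
Rigidity of quotient singularities.
\emph{Invent. Math.}, 14:17--26, 1971.

\bibitem[Tak02]{Tak}
H.~Takagi.
On classification of $\QQ$-Fano 3-folds of Gorenstein index 2. I, II.
\emph{Nagoya Math. J.}, 167:117--155, 157--216, 2002.

\bibitem[Tal91]{Tal}
G.~Tallini.
Blocking sets with respect to planes in $PG(3,q)$ and maximal spreads of a nonsingular quadric in $PG(4,q)$.
\emph{Mitt. Math. Sem. Giessen}, 201:141--147, 1991.

\end{thebibliography}

\end{document}
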